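\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{natbib}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{A Short Proof of the Continuity of the Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of Bayraktar and Bernhardt that Root's barrier function is finite and continuous when the target measure has no atoms and locally dominates a positive multiple of Lebesgue measure. The proof bounds the barrier on an interval by its values at the endpoints, and it needs neither transition densities nor uniqueness of the barrier.
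\end{abstract}

\maketitle

\section{Introduction}

\noindent The embedding problem of \cite{Sk1965} asks for a stopping time at which a given process $X$ has a prescribed law $\mu$. For Brownian motion, \cite{Root1969} found a solution that, following \cite{Loynes1970}, can be written as $\tau=\inf\{t\geq0\,|\,t\geq r(X_t)\}$ with a lower semi-continuous barrier function $r$. By \cite{Rost1976}, this solution minimizes $\E[(\tau-t)^+]$ for every $t$, which explains its role in model-independent bounds for options on variance, see \cite{CaLe2010} and \cite{CoWa2013}. Existence for time-inhomogeneous martingale diffusions is due to \cite{GaObRe2015}.

Continuity of $r$ matters for computation, because \cite{GaMiOb2015} characterize continuous barrier functions by an integral equation. They verified continuity for Brownian motion and a class of symmetric densities with compact support. The general result is the theorem of \cite{BaBe2022}: $r$ is finite and continuous if $\mu$ has no atoms and the density of its absolutely continuous part is locally bounded away from zero. More recently, \cite{Mu2025} and \cite{EnKiMu2025} proved $\mathcal{C}^1$ regularity of the freezing time in the supercooled Stefan problem, which is a barrier function of Root type, see \cite{ChKiMu2025}. Those results concern Brownian motion and rest on the obstacle problem with constant source, so they do not cover general diffusions and targets. We know of no other proof of the general theorem.

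Bayraktar and Bernhardt observed that a path cannot cross the walls of a corridor formed by the barrier, so that little mass gets through a thin corridor. They also linked jumps of $r$ to atoms of $\mu$. We keep both ideas. To make them precise, they use the Markov property and the continuous transition densities of \cite{Rogers1985}, and they treat oscillations and infinite values of $r$ in separate lemmata. For jumps, they construct two competing barriers and appeal to uniqueness.

Here, we replace the density estimate by Chebyshev's inequality. A path stays in an interval of length $\ell$ for a time $h$ with probability of order at most $\ell^2/h$, whereas $\mu$ requires a corridor to receive mass of order at least its width. Consequently, a corridor of width $\ell$ loses half of its width within a time of order $\ell$. These times form a geometric series, so the corridor closes, and
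\begin{equation}\label{eq:intro}
    r(y)\leq r(a)\vee r(b)+C\,(b-a)\quad\mbox{for all }y\in(a,b).
\end{equation}
This one inequality excludes both oscillations and infinite values. Jumps are then excluded directly, without competing barriers. The iteration is an elementary instance of the scheme of \cite{DG1957}, but we have not found \eqref{eq:intro} in the literature.

Subsections \ref{subsec:Setting} and \ref{subsec:Notation} fix the setting and the notation. Section \ref{sec:Continuity} proves \eqref{eq:intro} in Lemma \ref{lem:bound} and the continuity result in Theorem \ref{thm:main}, using only basic facts about continuous martingales. It closes with two examples concerning boundary points.

\subsection{Setting}\label{subsec:Setting}

\noindent We adopt the setting of \cite{BaBe2022}. The process $X$ is the strong solution of $\mathrm{d}X_t=\sigma(t,X_t)\,\mathrm{d}W_t$, where $W$ is a Brownian motion, $X_0\sim\mu_0$ is independent of $W$, and $\sigma$ is Lipschitz and of linear growth in space, uniformly in time. We write $(\mathcal{F}_t)$ for the augmented filtration of $X_0$ and $W$. The paths of $X$ stay in an open set $\cO\subset\R$, and
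\begin{equation}\label{ass:elliptic}
    \mbox{for every compact $K\subset\cO$ there is $c>0$ with $\sigma^2\geq c$ on $[0,\infty)\times K$.}
\end{equation}
Bayraktar and Bernhardt also assume that $\sigma$ is $\mathcal{C}^{1,2}$ on $[0,\infty)\times\cO$, which we do not need.

The target $\mu$ is a probability measure on $\cO$ with $u_{\mu_0}\geq u_\mu>-\infty$, where $u_\nu(x)=-\int|x-y|\,\mathrm{d}\nu(y)$. These potentials are continuous, so the set
\[\cI=\{x\in\R\,|\,u_{\mu_0}(x)\neq u_\mu(x)\}\]
is open. We are given a regular Root barrier function. This is a lower semi-continuous function $r\colon\R\to[0,\infty]$, equal to zero outside $\cI$, such that for
\[\tau=\inf\{t\geq0\,|\,t\geq r(X_t)\}\]
the process $(X_{t\wedge\tau})_{t\geq0}$ is uniformly integrable and $X_\tau\sim\mu$.

We record two immediate consequences. First, after discarding a null set,
\begin{equation}\label{eq:basic}
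    r(X_t)>t\;\mbox{ for }t<\tau,\qquad r(X_\tau)\leq\tau<\infty.
\end{equation}
Indeed, on $\{\tau=\infty\}$ the path would converge to a point of $\cO$, and \eqref{ass:elliptic} would give a convergent continuous martingale infinite quadratic variation. The other two inequalities come from the definition of $\tau$ and lower semi-continuity. Second,
\begin{equation}\label{eq:inclusion}
    \{r>0\}\subset\cI\subset\cO.
\end{equation}
For if $x\notin\cO$, then the uniformly integrable martingale $X_{t\wedge\tau}-x$ never changes sign, so $\E|X_\tau-x|=\E|X_0-x|$.

\subsection{Notation}\label{subsec:Notation}

\noindent The Lebesgue measure of $B$ is $|B|$. For $k>0$ and a Borel set $A$, we say that \emph{$\mu$ has density at least $k$ on $A$} if $\mu[B]\geq k|B|$ for all Borel sets $B\subset A$. This is a condition on the absolutely continuous part only, and $\mu$ may have a singular part.

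For $t\in[0,\infty)$, a \emph{$t$-corridor} is a connected component of the open set $\{r>t\}$. It is a nonempty open interval, and it lies in $\cI$ by \eqref{eq:inclusion}.

\section{Continuity}\label{sec:Continuity}

\noindent The first lemma is a form of the corridor observation of \citet[Lemma 2.1]{BaBe2022}. The second collects two standard facts about exit times. We prove both.

\begin{lem}\label{lem:corridor}
    If $J$ is a $t$-corridor and $X_\tau\in J$, then $\tau>t$ and $X_u\in J$ for all $u\in[t,\tau]$.
\end{lem}
\begin{proof}
    By \eqref{eq:basic}, we have $\tau\geq r(X_\tau)>t$, and $r(X_u)>u\geq t$ for $u\in[t,\tau)$. So $\{X_u\,|\,u\in[t,\tau]\}$ is a connected subset of $\{r>t\}$ that meets $J$.
\end{proof}

\begin{lem}\label{lem:exit}
    Let $\sigma^2\geq c>0$ on $[0,\infty)\times[a,b]$, let $t>s\geq0$, and put $\varsigma=\inf\{u\geq s\,|\,X_u\notin(a,b)\}$. Then
    \begin{itemize}
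        \item[(i)] $\P[\varsigma>t]\leq\dfrac{(b-a)^2}{c\,(t-s)}$,
        \item[(ii)] $\P[E\cap\{\varsigma\leq t,\,X_\varsigma=a\}]>0$ for every $E\in\mathcal{F}_s$ with $\P[E]>0$ and $X_s\in(a,b)$ on $E$.
    \end{itemize}
\end{lem}
\begin{proof}
    The martingale $N_u=X_{u\wedge\varsigma}-X_s$, $u\geq s$, is bounded by $b-a$, and $\langle N\rangle_t\geq c\,(t-s)$ on $\{\varsigma>t\}$. Thus (i) follows from $\E[\langle N\rangle_t]=\E[N_t^2]\leq(b-a)^2$.

    For $\lambda>0$, the stochastic exponential of $-\lambda N$ is a bounded martingale. Its value $Z_\lambda=\exp(-\lambda N_t-\lambda^2\langle N\rangle_t/2)$ at time $t$ therefore satisfies $\E[Z_\lambda\mathbf{1}_E]=\P[E]$. If (ii) fails, then almost surely on $E$,
    \begin{align*}
        \mbox{either}\quad&\varsigma\leq t,\;X_\varsigma=b&&\mbox{and}\quad Z_\lambda\leq e^{-\lambda(b-X_s)},\\
        \mbox{or}\quad&\varsigma>t&&\mbox{and}\quad Z_\lambda\leq e^{\lambda(b-a)-\lambda^2c(t-s)/2}.
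    \end{align*}
    Letting $\lambda\to\infty$, bounded convergence gives $\P[E]=0$, a contradiction.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:bound}
    If $\sigma^2\geq c>0$ on $[0,\infty)\times[a,b]$ and $\mu$ has density at least $k$ on $(a,b)\cap\cI$, then
    \[r(y)\leq r(a)\vee r(b)+\frac{4\,(b-a)}{c\,k}\quad\mbox{for all }y\in(a,b).\]
\end{lem}
\begin{proof}
    We may assume that $t_0=r(a)\vee r(b)$ is finite. Put
    \[\ell_n=2^{-n}(b-a),\qquad t_{n+1}=t_n+\frac{2\ell_n}{c\,k},\]
    so that $t_n$ increases to the claimed bound $t_\infty$. Suppose that $r(y)>t_\infty$ for some $y\in(a,b)$, and for $n\leq\infty$ let $J_n$ be the $t_n$-corridor containing $y$. Then
    \[(a,b)\cap\cI\supset J_0\supset J_1\supset\dots\supset J_\infty.\]
    In particular, $|J_0|\leq\ell_0$. By Lemma \ref{lem:corridor}, a path with $X_\tau\in J_{n+1}$ has $\tau>t_{n+1}$ and stays in $J_n$ during $[t_n,t_{n+1}]$. So if $|J_n|\leq\ell_n$, then Lemma \ref{lem:exit}(i) for the interval $J_n$ gives
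    \[k\,|J_{n+1}|\leq\mu[J_{n+1}]\leq\frac{\ell_n^2}{c\,(t_{n+1}-t_n)}=k\,\ell_{n+1}.\]
    By induction, $|J_\infty|\leq|J_n|\leq\ell_n\to0$. This is impossible for a nonempty open interval.
\end{proof}

To deduce continuity at $x$, we need nearby points at which $r$ is not much larger than $r(x)$. They exist unless $x$ is an atom. This is the part of \citet[Lemma 2.5]{BaBe2022} that the theorem requires, and the lower bound on the density permits a direct proof.

\begin{lem}\label{lem:atom}
    Let $x\in\cO$, and let $\mu$ have density at least $k$ on $(x,z)\cap\cI$ for some $z>x$. If $\mu[\{x\}]=0$, then $\liminf_{y\downarrow x}r(y)\leq r(x)$.
\end{lem}
\begin{proof}
    Otherwise, choose $t$ with $r(x)<t<\liminf_{y\downarrow x}r(y)$. Then $x$ is the left endpoint of a $t$-corridor $J$, and $\mu[J]\geq k\,|J\cap(x,z)|>0$. By Lemma \ref{lem:corridor}, $\P[\tau>t,\,X_t\in J]>0$. Since paths are continuous, this event is covered by the countably many events
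    \[E=\{\tau>s,\;X_s\in(x,b)\}\quad\mbox{with rational $s\in(r(x),t)$ and rational $b\in J$}.\]
    Fix one with $\P[E]>0$. As $[x,b]\subset\cO$, Lemma \ref{lem:exit}(ii) applies. So with positive probability, $E$ occurs and the first exit from $(x,b)$ after time $s$ takes place at $x$, at a time $\varsigma\leq t$. Such a path is not stopped before $\varsigma$, because $\tau>s$ and $r>t$ on $(x,b)$. It is stopped at $\varsigma$, because $\varsigma\geq s>r(x)$. Hence $\mu[\{x\}]>0$, a contradiction.
\end{proof}

The two preceding lemmata combine to give the pointwise result.

\begin{pro}\label{pro:local}
    Let $x\in\cO$ and $k>0$.
    \begin{itemize}
        \item[(i)] If $\mu[\{x\}]=0$ and $\mu$ has density at least $k$ on $(x,z)\cap\cI$ for some $z>x$, then $r$ is right-continuous at $x$. The mirror statement holds for left-continuity.
        \item[(ii)] If $\mu$ has density at least $k$ on $U\cap\cI$ for a neighborhood $U$ of $x$, then $r(x)<\infty$.
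    \end{itemize}
\end{pro}
\begin{proof}
    (i) Decrease $z$ so that $[x,z]\subset\cO$, and take $c$ from \eqref{ass:elliptic} for this interval. For every $b\in(x,z)$, Lemma \ref{lem:bound} gives
    \[\limsup_{y\downarrow x}r(y)\leq r(x)\vee r(b)+\frac{4\,(b-x)}{c\,k}.\]
    By Lemma \ref{lem:atom}, the limit inferior of the right-hand side as $b\downarrow x$ is $r(x)$. Since $r$ is lower semi-continuous, it is right-continuous at $x$. For the mirror statement, replace $X$ by $-X$.

    (ii) If $x\notin\cI$, then $r(x)=0$. Otherwise, we may take $U$ to be an open interval in $\cI$. By \eqref{eq:basic}, $r$ is finite $\mu$-almost everywhere, hence Lebesgue-almost everywhere in $U$. Choose $a<x<b$ in $U$ with $r(a),r(b)<\infty$, and apply Lemma \ref{lem:bound}.
\end{proof}

We arrive at the main result of \citet[Theorem 2.1]{BaBe2022}.

\begin{thm}\label{thm:main}
    Suppose that $\mu$ has no atoms and that the density of its absolutely continuous part, restricted to $\cI$, is locally bounded away from zero. That is, each $x\in\cO$ has a neighborhood $U$ such that $\mu$ has density at least some $k>0$ on $U\cap\cI$. Then $r$ is finite everywhere and continuous on the state space $\cO$.
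\end{thm}
\begin{proof}
    Proposition \ref{pro:local} applies at every $x\in\cO$, and $r=0$ outside $\cO$ by \eqref{eq:inclusion}.
\end{proof}

\begin{rmk}
    Lemma \ref{lem:bound} allows atoms, and it gives an explicit time bound. Let $\mu$ be concentrated on $[a,b]\subset\cO$ with density at least $k$ there, and take $c$ from \eqref{ass:elliptic}. Jensen's inequality shows that $u_{\mu_0}\leq u_\mu$ outside $(a,b)$, so $r$ vanishes there. Therefore $\tau\leq4(b-a)/(ck)$. For embeddings in bounded time based on Bass' solution, see \cite{AnSt2011} and \cite{AnHoSt2015}.
\end{rmk}

The statement of Theorem \ref{thm:main} spells out two points that are implicit in \cite{BaBe2022}. Their lemmata on continuity concern points of $\cO$, and their proof uses the lower bound on the density also near boundary points of $\cI$. The following examples show that the theorem would be false under any reading that drops one of these conditions.

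\begin{ex}
    \emph{Continuity can fail on $\partial\cO$.} Let $X$ be geometric Brownian motion with $\sigma(t,x)=x$, $X_0=1$ and $\cO=(0,\infty)$, and let $\mu$ be uniform on $(0,2)$. Then $r(0)=0$ by \eqref{eq:inclusion}. Suppose that $r\leq T<\infty$ on some interval $(0,\varepsilon)$ with $\varepsilon<1$. By \eqref{eq:basic} and continuity of paths, $X_\tau<\varepsilon$ implies $\tau\leq T$. Doob's inequality for the submartingale $X^{-2}$ then gives
    \[\frac{\delta}{2}=\mu[(0,\delta)]\leq\P\Big[\min_{t\leq T}X_t<\delta\Big]\leq\delta^2e^{3T}\quad\mbox{for all }\delta\in(0,\varepsilon),\]
    which fails for small $\delta$. So $r$ is unbounded near $0$.
\end{ex}

\begin{ex}
    \emph{A lower bound on compact subsets of $\cI$ does not give continuity on $\partial\cI$.} Let $\sigma=1$ and $\cO=\R$. For $n\geq1$, let $I_n=(2^{-n},2^{1-n})$, with midpoint $m_n$ and closed middle half $K_n$. Let $q_n>0$ be the probability that Brownian motion started at $m_n$ stays in $K_n$ up to time $1$. Choose a probability measure $\nu_n$ on $I_n$ with a continuous positive density, symmetric about $m_n$, such that $\nu_n[K_n]<q_n$. Put
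    \[\mu_0=\sum_{n\geq1}2^{-n}\delta_{m_n},\qquad\mu=\sum_{n\geq1}2^{-n}\nu_n.\]
    Then $u_{\mu_0}\geq u_\mu$ and $\cI=\bigcup_nI_n$, and $\mu$ has a continuous positive density on $\cI$. If $r\leq1$ on $K_n$, then every path that stays in $K_n$ up to time $1$ is stopped there, so $\mu[K_n]\geq2^{-n}q_n$. This contradicts the choice of $\nu_n$. Hence $\sup_{K_n}r>1$ for all $n$, while $r(0)=0$.
\end{ex}

\end{document}
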